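\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ei}{Ei}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{snthm}{Theorem}
\newtheorem{snprop}{Proposition}
\newtheorem{sncor}{Corollary}

\title[Dispersive Estimates for Noncommutative Solitons]{Dispersive Estimates for Noncommutative Solitons: A Short Proof by Contour Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Schr\"odinger evolution generated by the discrete Laguerre operator with an attractive boundary potential, which arises in the study of radial noncommutative solitons. Krueger and Soffer proved that its continuous part decays like $t^{-1}\log^{-2}t$ between weighted $\ell^1$ and $\ell^\infty$ spaces, for weight exponents $\tau\le-3$. We give a short proof, valid for all $\tau<-1$, which also yields the leading asymptotic term. It uses unitarity when time is short compared with the lattice coordinates, and one rotation of the spectral integral when it is long.
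\end{abstract}

\maketitle

\section{Introduction and Background}

Noncommutative solitons are localized solutions of field equations on a plane whose coordinates obey a canonical commutation relation, see e.g.\ \cite{GMS}. A radial field on such a plane is described by a sequence on the half lattice. The Laplacian then becomes a second order difference operator $L_0$ with linearly growing coefficients, whose generalized eigenfunctions are the Laguerre polynomials. A soliton concentrated at the first lattice site leads to the boundary perturbation $L=L_0-qP_0$, $q>0$, and the stability theory of such solitons calls for a decay estimate which is integrable in time \cite{KS,KS2}.

The spectrum of $L_0$ was determined by Chen, Fr\"ohlich, and Walcher \cite{CFW}. Durhuus and Gayral \cite{DG} bounded $e^{-itL_0}$ from $\ell^1$ to $\ell^\infty$ by a multiple of $t^{-1}(1+\log t)$ for $t\ge1$. Kostenko and Teschl \cite{KT} showed that this norm equals $(1+t^2)^{-1/2}$, and with Koornwinder \cite{KKT} they treated the generalized Laguerre operators. The negative spectrum of perturbations was studied by Kostenko \cite{Ko}.

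For $L$ the decay is faster. The main theorem of Krueger and Soffer \cite[Theorem 3]{KS} gives the integrable rate $t^{-1}\log^{-2}t$ in polynomially weighted spaces. The same rate was found for Schr\"odinger operators on $\mathbb{R}^2$ by Murata \cite{Mu}, following the threshold analysis of Jensen and Kato \cite{JK}. The proof in \cite{KS}, which is the only one we know for $L$, splits each generalized eigenfunction into polynomials of the first and second kind and writes both as Cauchy integrals of generating functions. It then estimates two energy derivatives of each, uniformly in the lattice site and the energy, and applies a lemma of Kopylova and Komech \cite{KK} on Fourier integrals with logarithmic singularities.

The proof given here needs none of these steps. It rests on the observation that the weights make the estimate trivial in half of space-time. If $t\lesssim1+x+y$, the bound $1$ on the $(x,y)$ matrix element of the evolution already suffices. If $t\gtrsim1+x+y$, we rotate the spectral integral to a ray in the lower half plane, on which $e^{-itz}$ decays like $e^{-ct|z|}$. This decay absorbs a growth of order $e^{(x+y)|z|}$ in the eigenfunctions, and a bound as crude as that follows at once from their recursion. The rate is then read off from the size of the spectral density near zero.

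The ingredients are classical. The formula for the spectral density is that of \cite[Theorem 1]{KS}, and we rederive it by the standard rank one calculus \cite{Si}. Rotating the energy contour is a familiar device in the theory of unstable states, see e.g.\ \cite{FGR}. Erdo\u{g}an and Green \cite{EG} play a uniform bound against a weighted one to obtain the same rate on $\mathbb{R}^2$. Contour deformation has also been combined with bounds on polynomials of time dependent degree in work of Mahapatra and Chowdhury on transport, see the account in \cite{PB}. Our contribution is to show that these devices reduce the theorem to Lemmas \ref{lem:sector} and \ref{lem:poly} below. No result of \cite{KS} and no earlier dispersive estimate is used.

\section{Notation}

Let $\mathbb{Z}_+=\{0,1,2,\dots\}$ and $\mathscr{H}=\ell^2(\mathbb{Z}_+,\mathbb{C})$, with inner product $(\cdot,\cdot)$ linear in the second argument and standard basis $\{\chi_x\}_{x\in\mathbb{Z}_+}$. We write $P_0$ for the orthogonal projection onto $\chi_0$, and $\|\cdot\|_1$, $\|\cdot\|_\infty$ for the $\ell^1$ and $\ell^\infty$ norms. For a self-adjoint operator $A$, we denote by $\sigma_{\mathrm e}(A)$ its essential spectrum and by $P^A_{\mathrm e}$ the spectral projection onto that set. Its spectral measure at $\chi_0$ is $\mu^A$, and its resolvent function is
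\[
f^A(z):=(\chi_0,(A-z)^{-1}\chi_0)=\int(\lambda-z)^{-1}\,\mathrm{d}\mu^A(\lambda).
\]

We set $h_x:=\sum_{k=1}^xk^{-1}$, with $h_0=0$. The exponential integral is
\[
\Ei(z):=\gamma+\log z+\sum_{k=1}^\infty\frac{z^k}{k\,k!},\qquad z\in\mathbb{C}\setminus(-\infty,0],
\]
where $\gamma$ is Euler's constant and the logarithm is principal. Thus $\Ei'(z)=e^z/z$. The letter $C$ stands for positive constants which depend at most on $q$.

\section{Results}

\begin{defn}
Let $L_0$ be the closure in $\mathscr{H}$ of the operator given on finitely supported sequences by
\[
L_0v(x)=-(x+1)v(x+1)+(2x+1)v(x)-xv(x-1),
\]
where the last term is absent for $x=0$. For $q>0$ let $L:=L_0-qP_0$.
\end{defn}

In \cite{KS} the initial domain is $\{v:\sum_x x^2|v(x)|^2<\infty\}$. The truncations of such a $v$ converge to it in the graph norm, so the closure is the same. The next two statements are known \cite{CFW,KS}, and we include their short proofs.

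\begin{snprop}\label{prop:free}
The operator $L_0$ is self-adjoint, $\sigma_{\mathrm e}(L_0)=[0,\infty)$, and $\mu^{L_0}$ is the measure $e^{-\lambda}\,\mathrm{d}\lambda$ on $[0,\infty)$.
\end{snprop}

\begin{snthm}\label{thm:spec}
The operator $L$ is self-adjoint and $\sigma_{\mathrm e}(L)=[0,\infty)$. The restriction of $\mu^L$ to $[0,\infty)$ is $w(\lambda)\,\mathrm{d}\lambda$, where
\begin{equation}\label{eq:w}
w(z):=\frac{e^{-z}}{D(z)},\qquad D(z):=\bigl[1+qe^{-z}\Ei(z)\bigr]^2+\bigl[\pi qe^{-z}\bigr]^2.
\end{equation}
\end{snthm}

\begin{defn}
For $\kappa>0$ and $\tau\in\mathbb{R}$ let $W_{\kappa,\tau}v(x):=(x+\kappa)^\tau v(x)$.
\end{defn}

\begin{snthm}\label{thm:free}
For every $\tau\le-1$ and $\kappa>0$ there is a constant $c$ such that
\[
\|W_{\kappa,\tau}e^{-itL_0}W_{\kappa,\tau}v\|_\infty\le c\,t^{-1}\|v\|_1,\qquad t>0,\quad v\in\ell^1.
\]
\end{snthm}

Theorem \ref{thm:free} contains \cite[Theorem 2]{KS} and is weaker than the result of \cite{KT}. We include it because it shows the method in a few lines. The main theorem is the following.

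\begin{snthm}\label{thm:main}
For every $q>0$, $\tau<-1$, and $\kappa>0$ there is a constant $c$ such that
\[
\|W_{\kappa,\tau}e^{-itL}P^L_{\mathrm e}W_{\kappa,\tau}v\|_\infty\le\frac{c\,\|v\|_1}{(1+t)\log^2(2+t)},\qquad t\ge0,\quad v\in\ell^1.
\]
\end{snthm}

This contains \cite[Theorem 3]{KS}, which asserts the bound $\mathcal{O}(t^{-1}\log^{-2}t)$ for $\tau\le-3$ and a suitable $\kappa>1$. We do not claim that the range $\tau<-1$ is optimal. The rate is optimal for every weight, by the case $x=y=0$ of the next statement.

\begin{sncor}\label{cor:sharp}
For all $x,y\in\mathbb{Z}_+$,
\[
\lim_{t\nearrow\infty}\,t\log^2(t)\,(\chi_x,e^{-itL}P^L_{\mathrm e}\chi_y)=-iq^{-2}(1-qh_x)(1-qh_y).
\]
\end{sncor}

\section{Spectral Properties of $L_0$}

\begin{proof}[Proof of Proposition \ref{prop:free}]
By Carleman's criterion \cite[Chapter 1]{Ak}, a Jacobi matrix whose off-diagonal entries $a_x$ satisfy $\sum_x|a_x|^{-1}=\infty$ is essentially self-adjoint on finitely supported sequences. Here $|a_x|=x+1$. The Laguerre polynomials $\phi_x$, with $\phi_0=1$, form an orthonormal basis of $L^2([0,\infty),e^{-\lambda}\mathrm{d}\lambda)$ and satisfy $\lambda\phi_x=-(x+1)\phi_{x+1}+(2x+1)\phi_x-x\phi_{x-1}$ \cite[Chapter V]{Sz}. Hence the unitary map $\chi_x\mapsto\phi_x$ takes $L_0$ to multiplication by $\lambda$, and it takes $\chi_0$ to $1$.
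\end{proof}

Write $f:=f^{L_0}$. For $z<0$ the standard series for the exponential integral \cite[(6.6.2)]{DLMF} gives
\[
f(z)=e^{-z}\int_{-z}^\infty\frac{e^{-u}}{u}\,\mathrm{d}u=-e^{-z}\Bigl[\gamma+\log(-z)+\sum_{k=1}^\infty\frac{z^k}{k\,k!}\Bigr].
\]
Continuing to the upper half plane, where $\log(-z)=\log z-i\pi$, we find
\begin{equation}\label{eq:f}
f(z)=e^{-z}\bigl[i\pi-\Ei(z)\bigr],\qquad\Im z>0.
\end{equation}

\section{Spectral Properties of $L$}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
A symmetric rank one perturbation preserves self-adjointness and, by Weyl's theorem, the essential spectrum. The resolvent identity gives $f^L=f+qff^L$, so
\[
f^L=\frac{f}{1-qf},\qquad\Im f^L=\frac{\Im f}{|1-qf|^2}.
\]
By \eqref{eq:f}, $f$ extends continuously from above to each $\lambda>0$, with imaginary part $\pi e^{-\lambda}$ and with $|1-qf|^2=D(\lambda)>0$. Stieltjes inversion now shows that $\mathrm{d}\mu^L=w(\lambda)\,\mathrm{d}\lambda$ on $(0,\infty)$. As $\epsilon\searrow0$ we have $|f(i\epsilon)|\to\infty$, and so $f^L(i\epsilon)\to-1/q$. Therefore $\mu^L(\{0\})=\lim_{\epsilon\searrow0}\epsilon\,\Im f^L(i\epsilon)=0$.
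\end{proof}

Define real polynomials $p_x$ by $p_0=1$ and
\begin{equation}\label{eq:rec}
zp_x=-(x+1)p_{x+1}+(2x+1-q\delta_{x,0})p_x-xp_{x-1},\qquad x\in\mathbb{Z}_+.
\end{equation}
The vectors $\chi_x$ obey the same recursion with $L$ in place of $z$, so $\chi_x=p_x(L)\chi_0$. The spectral theorem then gives
\begin{equation}\label{eq:K}
K_t(x,y):=(\chi_x,e^{-itL}P^L_{\mathrm e}\chi_y)=\int_0^\infty e^{-it\lambda}w(\lambda)p_x(\lambda)p_y(\lambda)\,\mathrm{d}\lambda.
\end{equation}
By Proposition \ref{prop:free}, this also holds for $q=0$, with $w(\lambda)=e^{-\lambda}$ and $P^{L_0}_{\mathrm e}=I$. In both cases $|K_t(x,y)|\le1$ by unitarity.

\begin{lem}\label{lem:sector}
Let $q>0$. There is a $\theta\in(0,\pi/4)$ such that $w$ is analytic on a neighborhood of the sector $S:=\{z\ne0:|\arg z|\le\theta\}$, and
\[
|w(z)|\le\frac{Ce^{-\Re z}}{\log^2(2+1/|z|)},\qquad z\in S.
\]
Moreover $w(z)\log^2(2+1/|z|)\to q^{-2}$ as $z\to0$ in $S$.
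\end{lem}

\begin{proof}
The function $D$ is analytic for $\Re z>0$. We examine $G(z):=D(z)/\log^2(2+1/|z|)$ at the two ends of the sector $|\arg z|\le\pi/4$. As $z\to0$ we have $\Ei(z)=\log|z|+\mathcal{O}(1)$, so $G(z)\to q^2$. For $|z|=R\ge1$, integrating $\Ei'(z)=e^z/z$ along the ray from $z/R$ to $z$ gives
\[
|e^{-z}\Ei(z)|\le Ce^{-R/2}+\int_0^{R-1}\frac{e^{-s/2}}{R-s}\,\mathrm{d}s.
\]
This tends to $0$ as $R\to\infty$ by dominated convergence, so $G(z)\to1/\log^22$.

Both limits are nonzero. Hence the zeros of $D$ in this sector lie in a compact subset of $\{\Re z>0\}$, and there are finitely many of them. None is real, since $D(\lambda)>0$ for $\lambda>0$. Choose $\theta$ so small that $S$ contains none of them. On $S$ the function $G$ is continuous, never vanishes, and has nonzero limits at $0$ and $\infty$. Thus $|G|$ is bounded below on $S$, and the lemma follows from \eqref{eq:w}.
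\end{proof}

\section{Decay Estimates for $L_0$ and $L$}

\subsection{An estimate for spectral vectors}

\begin{lem}\label{lem:poly}
For $q\ge0$, $x\in\mathbb{Z}_+$, and $z\in\mathbb{C}$,
\[
|p_x(z)|\le(1+qh_x)e^{x|z|},\qquad p_x(0)=1-qh_x.
\]
\end{lem}

\begin{proof}
Write \eqref{eq:rec} as $(k+1)(p_{k+1}-p_k)-k(p_k-p_{k-1})=-(z+q\delta_{k,0})p_k$ and sum over $0\le k\le x$. The result is
\[
p_{x+1}=p_x-\frac{q}{x+1}-\frac{z}{x+1}\sum_{k=0}^xp_k.
\]
Setting $z=0$ gives the second claim. The first holds for $x=0$, and its right side is nondecreasing in $x$. If it holds up to $x$, then
\[
|p_{x+1}(z)|\le(1+|z|)(1+qh_x)e^{x|z|}+\frac{q}{x+1}\le(1+qh_{x+1})e^{(x+1)|z|}.\qedhere
\]
\end{proof}

\subsection{Local time decay for $L_0$}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Take $q=0$ in \eqref{eq:K} and put $n:=x+y$. If $t\le n$, then $t|K_t(x,y)|\le n$. If $t>n$, we rotate the contour to the negative imaginary axis, which is allowed because $e^{-(1+it)z}$ decays exponentially in the closed fourth quadrant. Lemma \ref{lem:poly} gives
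\[
|K_t(x,y)|\le\int_0^\infty e^{-tr}e^{nr}\,\mathrm{d}r=\frac1{t-n}.
\]
Together with $|K_t(x,y)|\le1$, this shows that in both cases $t|K_t(x,y)|\le1+n\le(1+x)(1+y)$. The theorem follows, since the $\ell^1\to\ell^\infty$ norm of a matrix is the supremum of the moduli of its entries.
\end{proof}

\subsection{Local time decay for $L$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\Lambda(t):=(1+t)\log^2(2+t)$ and $n:=x+y$. It suffices to show that
\begin{equation}\label{eq:goal}
\Lambda(t)\,|K_t(x,y)|\le C\Lambda(n),\qquad t\ge0,\quad x,y\in\mathbb{Z}_+.
\end{equation}
Indeed, since $\tau<-1$ and $1+n\le(1+x)(1+y)$, the quantity $(x+\kappa)^\tau\Lambda(n)(y+\kappa)^\tau$ is bounded uniformly in $x$ and $y$. Let $\theta$ be as in Lemma \ref{lem:sector}.

\smallskip
\noindent\underline{For $t\sin\theta\le2(1+n)$:}
Here $\Lambda(t)\le C\Lambda(n)$, and \eqref{eq:goal} follows from $|K_t(x,y)|\le1$.

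\smallskip
\noindent\underline{For $t\sin\theta>2(1+n)$:}
In the sector $-\theta\le\arg z\le0$ we have $|e^{-itz}|\le1$. By Lemma \ref{lem:sector}, the integrand of \eqref{eq:K} is analytic there, bounded near $0$, and exponentially small at infinity. We may therefore rotate the contour to the ray $z=\omega u/t$, $u>0$, where $\omega:=e^{-i\theta}$:
\begin{equation}\label{eq:rot}
tK_t(x,y)=\omega\int_0^\infty e^{-i\omega u}\,w(\omega u/t)\,p_x(\omega u/t)\,p_y(\omega u/t)\,\mathrm{d}u.
\end{equation}
Since $|e^{-i\omega u}|=e^{-u\sin\theta}$ and $n/t\le\frac12\sin\theta$, Lemma \ref{lem:poly} gives
\begin{equation}\label{eq:b1}
|e^{-i\omega u}p_x(\omega u/t)p_y(\omega u/t)|\le(1+qh_n)^2e^{-(u/2)\sin\theta}.
\end{equation}
Next, $2+t\le(2+u)(2+t/u)$ and $\log(2+u)\le(1+u)\log2$, so
\[
\log(2+t)\le\log(2+u)+\log(2+t/u)\le(2+u)\log(2+t/u).
\]
Hence Lemma \ref{lem:sector} gives
\begin{equation}\label{eq:b2}
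\log^2(2+t)\,|w(\omega u/t)|\le C(2+u)^2.
\end{equation}
Inserting \eqref{eq:b1} and \eqref{eq:b2} in \eqref{eq:rot}, and using $t\ge1$ and $h_n\le C\log(2+n)$, we obtain
\[
\Lambda(t)\,|K_t(x,y)|\le C(1+qh_n)^2\int_0^\infty(2+u)^2e^{-(u/2)\sin\theta}\,\mathrm{d}u\le C\log^2(2+n).
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Fix $x,y$, multiply \eqref{eq:rot} by $\log^2(2+t)$, and let $t\nearrow\infty$. For each $u>0$, Lemma \ref{lem:sector} gives $\log^2(2+t)\,w(\omega u/t)\to q^{-2}$. By \eqref{eq:b1} and \eqref{eq:b2}, dominated convergence applies, and the limit is
\[
q^{-2}p_x(0)p_y(0)\,\omega\int_0^\infty e^{-i\omega u}\,\mathrm{d}u=-iq^{-2}(1-qh_x)(1-qh_y).\qedhere
\]
\end{proof}

\end{document}
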